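\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\begin{center}
{\Large A sharp criterion for classical gelling solutions of coagulation equations with general homogeneous kernels.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\large Abstract:} We study classical solutions of the coagulation equation that behave like $x^{-\frac{3+\lambda}{2}}$ for large sizes and therefore lose mass. Escobedo and Vel\'azquez constructed them for the kernel $(xy)^{\lambda/2}$, $1<\lambda<2$, and smooth data with a prescribed two-term expansion. We treat general homogeneous kernels of any degree $\lambda>1$, and continuous data that are merely asymptotic to the power law. Apart from a degenerate case, the problem is locally well posed if and only if a winding number attached to the kernel vanishes. It vanishes for all the kernels $x^qy^{\lambda-q}+x^{\lambda-q}y^q$ with $|\lambda-2q|<1$. There are smooth kernels for which it is positive, and then existence fails. There are others for which it is negative, and then uniqueness fails.

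\section{INTRODUCTION}

This paper is about solutions of Smoluchowski's equation that lose mass from the initial time on. The Cauchy problem is:
\begin{align}
\partial_tf&=Q[f]\ \ ,\ \ f(0,x)=f_0(x)\ \ ,\ \ x>0,\label{eq}\\
Q[f](x)&=\frac12\int_0^xK(x-y,y)f(x-y)f(y)\,dy-f(x)\int_0^\infty K(x,y)f(y)\,dy,\nonumber
\end{align}
where $K\geq0$ is symmetric and homogeneous of degree $\lambda>1$.

Each merger preserves mass. For such kernels the total mass $\int xf\,dx$ can nevertheless decrease, because mass reaches $x=\infty$ in finite time. This is gelation (cf. \cite{EMP}, \cite{F}, \cite{Jeon}, and \cite{L} for global weak solutions). The escaping mass is expected to be carried by the power law $x^{-\frac{3+\lambda}{2}}$, which has the same mass flux at every size (cf. \cite{HEZ}).

For $K=xy$ the equation can be solved by characteristics after gelation (cf. \cite{NZ}). Beyond this case, the closest result to ours is the main theorem of Escobedo and Vel\'azquez \cite{EV3}, which rests on the linear theory of \cite{EV1}, \cite{EV2}. It assumes that $K=(xy)^{\lambda/2}$ with $1<\lambda<2$ and that
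\begin{equation}
f_0(x)=D_1x^{-\frac{3+\lambda}{2}}+D_2x^{-1-\lambda}+O\left(x^{-1-\lambda-\delta}\right)\ \ \text{as }x\to\infty,\label{EVdata}
\end{equation}
with corresponding bounds for four derivatives. It gives a local classical solution with $f\sim c(t)x^{-\frac{3+\lambda}{2}}$, unique in a weighted Sobolev class. The authors suggest that a relative error $O(x^{-\delta})$ should be enough in place of (\ref{EVdata}), and in \cite{EV2} they name general kernels as the aim of their programme. We know of no published extension of their theorem in either direction.

Here we remove the restrictions on the datum and on $\lambda$, and we determine for which kernels the resulting statement holds. The datum need only be asymptotic to the power law, with no rate and no derivatives. The statement is not true for every kernel. It is governed by the winding number of the symbol of the linearized operator.

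The role of this winding number was found by Balk and Zakharov \cite{BZ}, for linearized kinetic equations of wave turbulence. They reduce the linear problem to a difference equation for the Mellin transform, a method also used in \cite{EV1}. Our theorems are a nonlinear version of their criterion for (\ref{eq}). Nonlinear results near power laws for particular wave kinetic equations are in \cite{CDG}, \cite{EMV}. The condition $|\lambda-2q|<1$ is familiar from the theory of stationary solutions with a source (cf. \cite{FLNV1}). Our example with positive winding number comes from the instability of kernels concentrated near the diagonal, found for $\lambda=1$ in \cite{HNV}. We also borrow two general ideas: conjugating self-similar generators by Mellin multipliers (cf. \cite{PS}), and proving uniqueness through a primitive of the difference of two solutions (cf. \cite{FL}). The proofs do not use the results of these papers.

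Section 2 states the results and Section 3 outlines the method. Section 4 fixes the notation and rewrites the equation. Section 5 estimates the quadratic term. In Section 6 the operator is conjugated to one with a maximum principle, and in Section 7 this is used to obtain the behaviour at infinity for a linear problem. Section 8 treats the nonlinear problem, and Section 9 computes the winding numbers.

\section{ASSUMPTIONS AND MAIN RESULTS.}

We write
\[
p=\frac{3+\lambda}{2}\ \ ,\ \ r=\frac{\lambda-1}{2}>0.
\]
The kernel $K\in C^3((0,\infty)^2)$ is symmetric, nonnegative, not identically zero and homogeneous of degree $\lambda$. We assume that for some $\mu>r$:
\begin{equation}
\left|(s\partial_s)^jK(1,s)\right|\leq Cs^{\mu}\ \ ,\ \ 0<s\leq1\ ,\ j=0,1,2,3.\label{K}
\end{equation}
The threshold $r$ cannot be lowered. If $K(1,s)\geq cs^r$ near $s=0$, the loss term diverges on functions that behave like $x^{-p}$.

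The initial datum satisfies:
\begin{equation}
f_0\geq0\text{ is bounded and continuous on }(0,\infty)\ \ ,\ \ \lim_{x\to\infty}x^pf_0(x)=c_0\in(0,\infty).\label{data}
\end{equation}

\begin{definition}
A Kolmogorov solution on $[0,T]$ is a bounded continuous function $f\geq0$ on $[0,T]\times(0,\infty)$, of class $C^1$ in $t$, which satisfies (\ref{eq}) at every point and for which
\[
x^pf(t,x)\to c(t)>0\ \text{ as }x\to\infty,\text{ uniformly in }t\in[0,T].
\]
\end{definition}

The function $c$ is then continuous, and (\ref{data}) is necessary for such a solution to exist. We define the symbol of the kernel by:
\begin{equation}
\begin{split}
\Phi(k)&=\int_0^{1/2}n(s)\left(s^k+(1-s)^k\right)\left(s^{1-k}+(1-s)^{1-k}-1\right)ds,\\
n(s)&=K(s,1-s)\,s^{-p}(1-s)^{-p}.
\end{split}\label{Phi}
\end{equation}
It is analytic near the imaginary axis, with $\Phi(0)=0$ and
\begin{equation}
\Phi'(0)=2\int_0^1n(s)\,s\log\frac1s\,ds>0.\label{dPhi}
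\end{equation}
Moreover $\re\Phi(i\xi)>0$ for large real $\xi$ (cf. Lemma \ref{Lsymbol}).

\begin{definition}
The kernel is nondegenerate if $\Phi(i\xi)\neq0$ for all $\xi>0$. In that case we take the continuous branch of $\arg\Phi(i\xi)$ that tends to $\frac\pi2$ as $\xi\to0^+$. The index $\ind K$ is the integer such that
\[
\left|\arg\Phi(i\xi)+2\pi\ind K\right|<\frac\pi2\ \ \text{for large }\xi.
\]
\end{definition}

Thus the index counts the clockwise turns of the curve $\Phi(i\xi)$, $\xi>0$, around the origin. Our results are the following.

\begin{theorem}
\label{Th1}Suppose that $K$ satisfies (\ref{K}), is nondegenerate and has index zero. There is $\kappa>0$, depending only on $K$, such that for every $f_0$ satisfying (\ref{data}) the following holds with some $T>0$.

(i) There is a Kolmogorov solution on $[0,T]$. Two Kolmogorov solutions with the same datum agree as long as both are defined.

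(ii) The derivative $\partial_tf$ is bounded and
\begin{equation}
\left|x^pf(t,x)-c(t)\right|\leq C(1+tx^r)^{-\kappa/r}\ \ ,\ \ \frac{d}{dt}\int_0^\infty xf\,dx=-\frac{\Phi'(0)}{2}\,c(t)^2.\label{concl}
\end{equation}
If $x^pf_0=c_0+O(x^{-d})$ with $0<d\leq\kappa$, then $x^pf=c(t)+O(x^{-d})$ uniformly on $[0,T]$.

(iii) If $\tilde f_0$ satisfies (\ref{data}) and $\sup x^p|f_0-\tilde f_0|$ is small, its solution also exists on $[0,T]$, and $|c(t)-\tilde c(t)|\leq C\sup x^p|f_0-\tilde f_0|$.
\end{theorem}

\begin{theorem}
\label{Th2}Suppose that $K$ satisfies (\ref{K}) and is nondegenerate, and that $f_0$ satisfies (\ref{data}).

(i) If $\ind K>0$, Kolmogorov solutions are unique. However, there is $\kappa>0$, depending only on $K$, such that none exists on any time interval when
\[
x^pf_0(x)=c_0+c_1x^{-d}+o(x^{-d})\ \text{ as }x\to\infty\ \ ,\ \ c_1\neq0\ ,\ 0<d<\kappa.
\]

(ii) If $\ind K<0$, there are $T>0$ and a continuum of Kolmogorov solutions on $[0,T]$ with datum $f_0$. No two of them agree on an initial time interval.
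\end{theorem}

\begin{theorem}
\label{Th3}Let $\lambda>1$.

(i) The kernels $x^qy^{\lambda-q}+x^{\lambda-q}y^q$ with $|\lambda-2q|<1$, and their finite sums with positive coefficients, satisfy (\ref{K}), are nondegenerate and have index zero.

(ii) For suitable $A,N>0$ the kernel $(xy)^{\lambda/2}\big(1+Ae^{-N\log^2(x/y)}\big)$ is nondegenerate and has positive index.

(iii) There is a smooth nondegenerate kernel satisfying (\ref{K}) with index $-1$.
\end{theorem}

\begin{remark}
The choice $q=\lambda/2$ gives the kernel of \cite{EV3}, now for every $\lambda>1$. For nonnegative data, Theorem \ref{Th1} then proves the extension suggested there. We do not derive the Sobolev estimates of \cite{EV3}, since our data have no derivatives, and we do not look for the best $\kappa$. As in \cite{EV3}, the solutions are local in time. Degenerate kernels are not covered. Zeros of $\Phi$ on the imaginary axis can produce constant flux solutions that oscillate in $\log x$ (cf. \cite{FLNV2}).
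\end{remark}

\section{OUTLINE OF THE METHOD.}

The function $h=x^pf$ solves an equation of the form
\[
\partial_th=x^r\cA_hh\ \ ,\ \ \cA_av=\cL_av+a\,\cE v.
\]
For $a\geq0$ the operator $\cL_a$ generates jumps towards smaller sizes, so it has a maximum principle. The operator $\cE$ is a convolution in $\log x$ whose kernel changes sign. Because of the factor $x^r$, it is not a small perturbation, even for short times.

We remove $\cE$ by a change of unknown $z=m(x\partial_x)h$. The symbol $m$ nearly solves
\[
m(k+r)\Phi(k)=\phi(k)m(k),
\]
where $\phi$ is the symbol of a jump process with killing. The operator $m(x\partial_x)$ annihilates constants, so $z$ measures the oscillation of $h$. It differs from the identity by an operator that gains one derivative. Hence, for $h$ close to $1$, the jump term with the true coefficient $h$ survives the change of unknown up to a small bounded error. The maximum principle then shows that $z$ decays as $x\to\infty$, and no regularity in $x$ is needed.

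The index appears as follows. In the strip $0<\re k<r$ the function $m$ has a zero if the index is positive, and a pole if it is negative. A zero imposes a constraint on $z$, which prevents existence. A pole allows a free source in the equation for $z$, which prevents uniqueness.

\section{PRELIMINARY RESULTS.}

\subsection{Notation.}

Decreasing $\mu$ if necessary, we assume that $\sigma=1+r-\mu\in(0,1)$. We use two small exponents:
\[
0<2\delta<\min\left\{1-\sigma,\frac r2\right\}\ \ ,\ \ 0<\kappa\leq\frac\delta4.
\]
The first is fixed in Section 6 and the second in Section 7. The constants in Sections 5 and 6 do not depend on $\kappa$. A positive function $\beta$ on $(0,\infty)$ is called \emph{slow} if $\beta(xe^w)\leq e^{\kappa|w|}\beta(x)$ for all $x$ and $w$.

Let $\theta=x\partial_x$. For a real function $\ell$ on $\mathbb{R}$ we set:
\begin{gather*}
\hat\ell(k)=\int e^{kw}\ell(w)\,dw\ \ ,\ \ \hat\ell(\theta)v(x)=\int\ell(w)v(xe^w)\,dw,\\
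|\ell|_0=\int e^{\delta|w|}|\ell|\,dw\ \ ,\ \ |\ell|_1=|\ell|_0+\int e^{\delta|w|}|d\ell|.
\end{gather*}
Let $\cM$ be the set of symbols $1+\hat\ell$ on the strip $|\re k|\leq\delta$ with $|\ell|_1<\infty$. Since $|\ell*\tilde\ell|_1\leq|\ell|_0|\tilde\ell|_1$, this set is closed under products and contains $e^{\hat\ell}$. It also contains $\frac{k-k_1}{k-k_2}$ for real $k_1,k_2$ with $|k_2|>\delta$. The corresponding operators commute with $\theta$. They act on functions that are $O(x^\delta+x^{-\delta})$, and hence on distributions $v_0+\theta v_1$ with $v_0,v_1$ of this size.

We measure oscillations by means of:
\[
\bar v(x)=(1+\theta)^{-1}v(x)=\frac1x\int_0^xv\,dy\ \ ,\ \ Dv=v-\bar v=\theta\bar v.
\]
If $\beta$ is slow and $|Dv|\leq\beta$, then
\begin{equation}
|v(xe^w)-\bar v(x)|\leq(1+|w|)e^{\kappa|w|}\beta(x).\label{osc}
\end{equation}
Every $g$ with $|g|\leq\beta$ equals $Dv$ for $v=g+\int_1^xg\,\frac{dy}{y}$, and $v$ is unique up to an additive constant.

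\subsection{The equation for $h=x^pf$.}

Fix a smooth $\chi:[0,\infty)\to[0,1]$ which vanishes on $[\frac23,\infty)$ and satisfies $\chi(s)+\chi(1-s)=1$ on $[0,1]$. We insert $2\chi(y/x)$ in the gain term and put $y=xs$. Then (\ref{eq}) becomes:
\begin{equation}
\partial_th=x^r\cA_hh\ \ ,\ \ \cA_av=\cL_av+a\,\cE v,\label{heq}
\end{equation}
where
\begin{align*}
\cL_av(x)&=\int_0^1(\chi n)(s)\,a(xs)\left[v(x(1-s))-v(x)\right]ds,\\
\cE v(x)&=\int_0^\infty E(s)v(xs)\,ds\ \ ,\ \ E(s)=(\chi n)(s)-K(1,s)s^{-p}.
\end{align*}
We have $n(s)=s^{-p}(1-s)^{\lambda-p}K(1,\frac{s}{1-s})$ and $K(1,s)=s^\lambda K(1,1/s)$. Therefore (\ref{K}) gives, for $j\leq2$:
\begin{equation}
\left|(s\partial_s)^j(\chi n)\right|\leq Cs^{-1-\sigma}\ \ ,\ \ \left|(s\partial_s)^jE\right|\leq\frac Cs\min\left\{s,\frac1s\right\}^{1-\sigma}.\label{nE}
\end{equation}

With a smooth cutoff we write $\chi n=n_0+n_1$, where $n_0,n_1\geq0$, the function $n_1$ has compact support in $(0,1)$, and
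\[
\gamma=\int_0^1n_1\,ds>0.
\]
Accordingly $\cL_a=\cL_a^0+\cL_a^1$. The symbol of $\gamma-\cL_1^0$ is
\[
\phi(k)=\gamma+\int_0^1n_0(s)\left(1-(1-s)^k\right)ds.
\]

\begin{lemma}
\label{Lsymbol}We have $\cA_a1=0$ for every $a$. For $|\re k|<1-\sigma$ we have $\cA_1x^k=-\Phi(k)x^k$, and $\phi-\Phi=O(|k|^{-2})$ on closed substrips. Moreover $\re\phi\geq\gamma$ for $\re k\geq0$, and $\re\phi\geq\gamma/2$ for $\re k\geq-2\delta$ if $\delta$ is small.
\end{lemma}

\begin{proof}
We restrict $\int s^kE\,ds$ to $s>s_0$ and substitute $s/(1-s)$ for $s$ in the term $K(1,s)s^{k-p}$. The lower limit moves by $O(s_0^2)$, which has no effect as $s_0\to0$. Using the symmetry of $n$ we obtain:
\begin{align*}
\int_0^\infty s^kE\,ds&=\int_0^1n\,s^k\left[\chi-(1-s)^{1-k}\right]ds\\
&=\int_0^1\chi n\left[s^k-s^k(1-s)^{1-k}-s^{1-k}(1-s)^k\right]ds.
\end{align*}
This vanishes at $k=0$, so $\cE1=0$. Adding $\int\chi n\,((1-s)^k-1)\,ds$ gives $-\Phi(k)$. Consequently $\phi-\Phi=\int n_1(1-s)^kds+\int s^kE\,ds$, and we integrate by parts twice using (\ref{nE}). The bounds for $\phi$ follow from $\re(1-s)^k\leq(1-s)^{\re k}$.
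\end{proof}

\section{BOUNDS FOR THE BILINEAR OPERATOR $\cA_bv$.}

If $b$ does not vanish at the origin and $v$ is not regular, $\cA_bv$ is only a distribution. It is defined by (\ref{dual}) below. The same formula, integrated by parts in $y$, defines $\cA_{\theta b}v$.

\begin{proposition}
\label{Pbil}Let $\alpha,\beta$ be slow, $|b|\leq\alpha$ and $|Dv|\leq\beta$. Then:
\begin{align}
|\hat\ell(\theta)\cA_bv|&\leq C|\ell|_0^{1-\sigma-\kappa}|\ell|_1^{\sigma+\kappa}\,\alpha\beta,\label{bil1}\\
|\hat\ell(\theta)\cA_{\theta b}v|+|\cA_b\hat\ell(\theta)v|&\leq C|\ell|_1\,\alpha\beta.\label{bil2}
\end{align}
\end{proposition}

\begin{proof}
The operators commute with dilations and do not change if a constant is added to $v$. So it is enough to estimate them at $x=1$, assuming $\alpha(1)=\beta(1)=1$ and $\bar v(1)=0$. By (\ref{osc}) and (\ref{nE}):
\begin{equation}
|\cE v|+|\theta\cE v|\leq C\beta.\label{Ev}
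\end{equation}
This handles the terms containing $\cE$, since $(\theta b)\cE v=\theta(b\,\cE v)-b\,\theta\cE v$. The function $\hat\ell(\theta)v$ is Lipschitz on $[\frac13,1]$ with constant $C|\ell|_1$. Hence $|\cL_b\hat\ell(\theta)v(1)|\leq C|\ell|_1\int_0^1s^{-\sigma-\kappa}ds$.

Let now $\psi\in BV$ be supported in $[\frac12,2]$, and put $\Xi(x,y)=\psi(x)x^{-1}(\chi n)(y/x)$. Then:
\begin{equation}
\int\psi\,\cL_bv\,dx=\iint b(y)v(x)\left[\Xi(x+y,y)-\Xi(x,y)\right]dx\,dy.\label{dual}
\end{equation}
On the support of the bracket $\frac16\leq x\leq2$ and $y\leq\frac43$, so $|v(x)|\leq C$ and $|b(y)|\leq Cy^{-\kappa}$. By (\ref{nE}) the norm of the bracket in $L^1(dx)$ is at most $Cy^{-1-\sigma}\min\{\|\psi\|_{L^1},y\|\psi\|_{BV}\}$. Therefore (\ref{dual}) is bounded by $C\|\psi\|_{L^1}^{1-\sigma-\kappa}\|\psi\|_{BV}^{\sigma+\kappa}$.

For $\theta b$ in place of $b$ we apply $-\partial_y(y\,\cdot)$ to the bracket. Up to the sign, the result is
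\[
\tilde\Xi(x+y,y)-\tilde\Xi(x,y)+y\,(\partial_x\Xi)(x+y,y)\ \ ,\ \ \tilde\Xi=\partial_y(y\,\Xi).
\]
This is a measure in $x$ of mass at most $Cy^{-\sigma}\|\psi\|_{BV}$. Hence $|\int\psi\,\cL_{\theta b}v\,dx|\leq C\|\psi\|_{BV}$.

Finally we split the test function $\ell(\log x)/x$ by a dyadic partition of unity and rescale each piece. For the piece near $x=2^j$, the sizes of $b$ and $v$ give a factor $C(1+|j|)2^{2\kappa|j|}$, and the weight in $|\ell|_0$ and $|\ell|_1$ gives a factor $2^{-\delta|j|}$. The sum over $j$ converges.
\end{proof}

\section{CONJUGATION TO AN OPERATOR WITH A MAXIMUM PRINCIPLE.}

In Sections 6--8 the kernel is nondegenerate and $I=\ind K$.

\begin{proposition}
\label{Pconj}If $\delta$ is small, there is $\ell$ with $|\ell|_1+|e^{rw}\ell|_1<\infty$ such that the function
\begin{equation}
m(k)=\rho(k)e^{\hat\ell(k)}\ \ ,\ \ \rho(k)=\frac{k}{k+1}\left(\frac{k-r/2}{k+1}\right)^{2I},\label{m}
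\end{equation}
has the following properties. Denote by $m$ and $m_r$ the operators whose symbols in $\cM$ are $m(k)$ and $m(k+r)$. Let $\alpha,\beta$ be slow, $|a-1|\leq\alpha$ and $|z|\leq\beta$. Then $z=mv$ for a function $v$, unique up to a constant, with $|Dv|\leq C\beta$. Moreover:
\begin{equation}
m_r\cA_av=\cL_a^0z-\gamma z+\cR_az\ \ ,\ \ |\cR_az|\leq\left(\frac\gamma8+C\alpha\right)\beta,\label{conj}
\end{equation}
where $\cR_a$ is linear.
\end{proposition}

\begin{proof}
Consider the function
\[
G(k)=\frac{\phi(k)}{\Phi(k)}\,\frac{\rho(k)}{\rho(k+r)}.
\]
By nondegeneracy and Lemma \ref{Lsymbol}, we can fix $\delta$ so that $G$ is analytic and has no zeros in $|\re k|\leq2\delta$. There $G=1+O(|k|^{-2})$, and $G(0)>0$.

We follow the argument of $G$ as $k$ goes from $i0$ to $i\infty$. The argument of $\phi/\Phi$ increases by $2\pi I+\frac\pi2$. That of $\frac{k}{k+r}$ decreases by $\frac\pi2$, that of $\big(\frac{k-r/2}{k+r/2}\big)^{2I}$ decreases by $2\pi I$, and that of $\frac{k+r+1}{k+1}$ has no net change. The total change is zero, so $\log G$ is analytic and $O(|k|^{-2})$ in the strip. By Plancherel's theorem $\log G=\hat\omega$, where $\omega$ is real and $e^{2\delta|w|}(|\omega|+|\omega'|)\in L^2$. In particular $\omega$ is bounded and $|\omega|_1<\infty$.

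For a small $\nu>0$ we define:
\[
\omega_\nu=\omega\mathbf{1}_{\{|w|<\nu\}}\ \ ,\ \ \ell(w)=\frac{\omega(w)-\omega_\nu(w)}{e^{rw}-1}.
\]
Then $\ell$ has the stated bounds and $\hat\ell(k+r)-\hat\ell(k)=\log G-\hat\omega_\nu$. Writing $e^{-\hat\omega_\nu}=1+\hat\ell_0$ we obtain:
\begin{equation}
m(k+r)\Phi(k)=\phi(k)\big(1+\hat\ell_0(k)\big)m(k)\ \ ,\ \ |\ell_0|_0\leq C\nu\ ,\ |\ell_0|_1\leq C,\label{shift}
\end{equation}
with $C$ independent of $\nu$. The function $\hat\ell_0(\theta)z$ is bounded by $C\nu\beta$, and its $\theta$-derivative by $C\beta$. By (\ref{nE}):
\[
\big|(\gamma-\cL_1^0)\hat\ell_0(\theta)z\big|\leq C\nu^{1-\sigma}\beta.
\]
We fix $\nu$ so that the right-hand side is at most $\gamma\beta/8$.

The operator $m$ is the product of $D$ and an invertible element of $\cM$. This gives the statement about $v$. By (\ref{shift}) we have the identity of convolution operators $m_r\cA_1=(\cL_1^0-\gamma)(1+\hat\ell_0(\theta))m$. With $b=a-1$, the identity in (\ref{conj}) therefore holds for
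\[
\cR_az=(\cL_1^0-\gamma)\hat\ell_0(\theta)z+(m_r-1)\cA_bv+\cA_b(1-m)v+\cL_b^1z+b\,\cE z.
\]
The second and third terms are bounded by $C\alpha\beta$ by Proposition \ref{Pbil}. So are the last two, whose kernels are integrable.
\end{proof}

The operator $m_r$ is invertible in $\cM$ for every $I$. The sign of $I$ enters only through the following two consequences of (\ref{m}).

\medskip

(P$_+$) If $I\geq0$, the kernel of $m-1$ is integrable against $e^{kw}$ for $-\delta\leq k\leq r+\delta$. Hence $m\,x^r=x^rm_r$ as operators. If $I>0$, then $m(r/2)=0$.

\medskip

(P$_-$) If $I\leq0$, the function $1/m(k)-1$ has a kernel which is integrable against $e^{kw}$ for $0<k\leq r+\delta$. The resulting operator $m^{-1}$ satisfies $m^{-1}x^r=x^rm_r^{-1}$, and $mm^{-1}u=u$ if $|u|\leq Cx^\kappa$. If $I<0$, it annihilates the function $x^{r/2}$.

\section{BEHAVIOUR AS $x\rightarrow\infty$ FOR THE LINEAR EQUATION.}

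In this Section $0\leq t\leq1$. A measurable function $a(t,x)$ is \emph{$\eps$-admissible} if, for some $M$:
\begin{equation}
|a-1|\leq\eps(1+x^{-\kappa})\ \ ,\ \ 0\leq a\leq Mx^p.\label{adm}
\end{equation}
The constants in the statements below do not depend on $M$. A \emph{weight} is a positive $C^1$ function $\beta(t,x)$ such that:
\[
-\kappa\beta\leq\theta\beta\leq0\ \ ,\ \ -\frac\kappa rx^r\beta\leq\partial_t\beta\leq0.
\]
Weights are slow in $x$, and positive combinations of weights are weights. Examples are $x^{-d}$ for $0\leq d\leq\kappa$, and
\[
W(t,x)=(1+tx^r)^{-\kappa/r}.
\]
We study the problem:
\begin{equation}
\partial_tv=x^r\cA_av+F\ \ ,\ \ v(0)=v_0.\label{lin}
\end{equation}
Data and solutions of linear equations are always $O(1+x^{-\kappa})$. The equations are understood almost everywhere, in time-integrated form.

\begin{proposition}
\label{Plin}There are $\kappa>0$ and $\eps_0\in(0,\frac14]$ such that the following holds for every $\eps_0$-admissible $a$.

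(a) Let $I\geq0$, and let $\beta$ be a weight with $|v_0|\leq\beta(0,\cdot)$ and $|F|\leq(1+x^r)\beta$. Then every solution of (\ref{lin}) satisfies:
\begin{equation}
|Dv|\leq C\beta\ \ ,\ \ |\partial_t\bar v-\bar F|\leq Cx^r(1+x^{-\kappa})\beta.\label{est1}
\end{equation}

(b) Let $I\leq0$, $F=0$ and $\zeta\in\mathbb{R}$, with $\zeta=0$ if $I=0$. Then (\ref{lin}) has exactly one solution such that
\begin{equation}
\partial_tmv=x^rm_r\cA_av+\zeta x^{r/2}.\label{zeta}
\end{equation}
It satisfies (\ref{est1}) for every weight with $|v_0|\leq\beta(0,\cdot)$ and $|\zeta|x^{-\kappa}\leq\beta$.

(c) In both cases, if $\beta=\beta_1W+\beta_2x^{-\kappa}$, the limit $v(t,\infty)$ exists for $t>0$ and:
\begin{equation}
|v|\leq C\left(\beta_1+\beta_2x^{-\kappa}+\beta_2t^{\kappa/r}\right)\ \ ,\ \ |v-v(t,\infty)|\leq C\beta\ \text{ if }tx^r\geq1.\label{est2}
\end{equation}
\end{proposition}

We first solve the conjugated equation.

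\begin{lemma}
\label{Lz}There are $\kappa>0$, $\eps_0\in(0,\frac14]$ and $C_1\leq1/\eps_0$ with the following property. Let $a$ be $\eps$-admissible with $\eps\leq\eps_0$, let $\Lambda\geq C_1\eps$, and let $\beta$ be a weight. Suppose that $|z_0|\leq\beta(0,\cdot)$ and $|F|\leq\frac12(\Lambda+\gamma x^r)\beta$. Then the problem
\begin{equation}
\partial_tz=x^r\left(\cL_a^0z-\gamma z+\cR_az\right)+F\ \ ,\ \ z(0)=z_0\label{zeq}
\end{equation}
has a unique solution, and $|z|\leq e^{\Lambda t}\beta$.
\end{lemma}

\begin{proof}
By (\ref{adm}) the jump rate $\int(\chi n)(s)a(t,xs)\,ds$ is bounded on each interval $0<x\leq X$. The value of $\cL_a^0z$ at $x$ involves only the values of $z$ on $[\frac x3,x]$. Thus $x^r\cL^0_a$ is a bounded operator on $x^{-\kappa}L^\infty(0,X)$, and it becomes positivity preserving after adding a constant. Picard iteration shows that the Cauchy problem for
\[
\mathcal{P}=\partial_t-x^r(\cL_a^0-\gamma)
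\]
is uniquely solvable and obeys the comparison principle, with no condition at $x=\infty$. The same is true with $\cL_a$ in place of $\cL_a^0$.

On the support of $\chi$ we have $\beta(t,x(1-s))-\beta(t,x)\leq C\kappa s\,\beta(t,x)$. Therefore:
\begin{equation}
\cL_a^0\beta\leq\cL_a\beta\leq C\kappa(1+\eps x^{-\kappa})\beta,\label{Lbeta}
\end{equation}
with $C$ independent of $\kappa$. We fix $\kappa$ so that $C\kappa+\kappa/r\leq\gamma/8$. Let $\|z\|=\sup|z|/(e^{\Lambda t}\beta)$. We use (\ref{conj}), (\ref{Lbeta}) and $x^{r-\kappa}\leq1+x^r$. If $C_1$ is large and $\eps_0$ is small, we obtain:
\[
\mathcal{P}(e^{\Lambda t}\beta)\geq\frac34(\Lambda+\gamma x^r)e^{\Lambda t}\beta\ \ ,\ \ |x^r\cR_az|\leq\frac14(\Lambda+\gamma x^r)e^{\Lambda t}\beta\,\|z\|.
\]
Define $z\mapsto\tilde z$ by $\mathcal{P}\tilde z=x^r\cR_az+F$ and $\tilde z(0)=z_0$. By comparison, this map preserves the unit ball and is a contraction with constant $\frac13$. The contraction estimate for the weight $1+x^{-\kappa}$ gives uniqueness among all solutions.
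\end{proof}

\begin{proof}[Proof of Proposition \ref{Plin}]
In case (a), property (P$_+$) and (\ref{conj}) show that $z=mv$ solves (\ref{zeq}) with source $mF$, and that $|mF|\leq C(1+x^r)\beta$. Lemma \ref{Lz} with $\Lambda=1$ gives $|z|\leq C\beta$, and hence $|Dv|\leq C\beta$. The second bound in (\ref{est1}) follows from (\ref{bil1}), because
\[
\partial_t\bar v-\bar F=x^r(1+r+\theta)^{-1}\cA_av.
\]

In case (b), let $z$ solve (\ref{zeq}) with datum $z_0=mv_0$ and source $\zeta x^{r/2}$. Since $x^{r/2}\leq(1+x^r)x^{-\kappa}$, we have $|z|\leq C\beta$. The equation shows that $z-z_0=O(\min\{x^{r/2},1\})$. By (P$_-$) we can define $v=v_0+m^{-1}(z-z_0)$, and then $mv=z$. Now (\ref{conj}) gives (\ref{zeta}), that is:
\[
z-z_0=x^rm_r\int_0^t\cA_av\,dt'+\zeta tx^{r/2}.
\]
Applying $m^{-1}$ and using (P$_-$) we obtain (\ref{lin}). The bounds (\ref{est1}) follow as in case (a). For uniqueness, Lemma \ref{Lz} determines $mv$. This determines $v$ up to a function of $t$, which vanishes by (\ref{lin}).

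For (c), suppose first that $tx^r\leq1$. Integrating the second bound in (\ref{est1}) in time gives $|\bar v(t,x)|\leq C\beta(0,x)$. If $tx^r\geq1$, then
\[
\int_x^\infty|\theta\bar v|\,\frac{dy}{y}\leq C\int_x^\infty\beta(t,y)\,\frac{dy}{y}\leq C\beta(t,x).
\]
We combine these bounds at $x=t^{-1/r}$ and use $v=\bar v+Dv$. This proves (\ref{est2}). It also shows that the function constructed in (b) is $O(1+x^{-\kappa})$.
\end{proof}

\section{THE NONLINEAR PROBLEM.}

Replacing $f$ by $c_0^{-1}f(t/c_0,x)$ we may assume that $c_0=1$. Equation (\ref{heq}) is invariant under the change:
\begin{equation}
h^T(t,x)=h\big(Tt,T^{-1/r}x\big).\label{scale}
\end{equation}
The function $h_0=x^pf_0$ is bounded and tends to $1$. So for any $\eps>0$ we have $|h_0^T-1|\leq\eps(1+x^{-\kappa})$ if $T$ is small. In the same way, if $f$ is a Kolmogorov solution, then $h^T$ is $\eps$-admissible for small $T$. It is therefore enough to work on the time interval $[0,1]$ with small $\eps$.

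\subsection{Construction of solutions.}

\begin{proposition}
\label{Pex}Let $I\leq0$ and $0<\eps\leq\eps_0$. There is $\eps'>0$ with the following property. Suppose that $f_0$ satisfies (\ref{data}), that $|h_0-1|\leq\eps'(1+x^{-\kappa})$, and that $|\zeta|\leq\eps'$, with $\zeta=0$ if $I=0$. Then there is a Kolmogorov solution on $[0,1]$ such that $h$ is $\eps$-admissible and (\ref{zeta}) holds with $a=h$ and $v=h-1$.
\end{proposition}

\begin{proof}
Let $M=\max\{2\sup f_0,3\}$, and let $\mathcal{K}$ be the set of functions that satisfy (\ref{adm}) with this $M$. It is convex, and it is compact and metrizable for local weak-$*$ convergence. It contains $h_0$ if $\eps'\leq\eps$.

Given $a\in\mathcal{K}$, let $v$ be the solution in Proposition \ref{Plin}(b) with $v_0=h_0-1$. We use the weight $\eps'(W+x^{-\kappa})$ and (\ref{Ev}) to get:
\[
|v|+|\cE v|\leq C\eps'(1+x^{-\kappa}).
\]
The function $1+v$ might be negative for small $x$. We therefore also solve:
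\[
\partial_tg=x^r\left(\cL_ag+g\,\cE v\right)\ \ ,\ \ g(0)=h_0\ \ ,\ \ 0<x\leq1.
\]
Here $|x^r\cE v|\leq C\eps'$. Since $\cL_ax^p\leq0$, comparison gives $0\leq g\leq e^{C\eps'}x^p\sup f_0$. By (\ref{Lbeta}) we can also compare $\pm(g-1)$ with $C\eps'e^{Ct}x^{-\kappa}$, which gives $|g-1|\leq C\eps'x^{-\kappa}$. Hence, for small $\eps'$, the function
\[
\mathcal{T}a=g\,\mathbf{1}_{\{x\leq1\}}+(1+v)\mathbf{1}_{\{x>1\}}
\]
belongs to $\mathcal{K}$.

We check that $\mathcal{T}$ is continuous. Let $a_j\to a$ in $\mathcal{K}$. On compact sets of $x$, the functions $v_j,g_j$ are uniformly bounded and uniformly Lipschitz in $t$. Along a subsequence they converge locally weakly-$*$ in $x$, for every $t$. After testing against a smooth function, each bilinear term in their equations has the form
\[
\iiint u_j(t,y)\,\tilde u_j(t,x)\,\Psi(t,x,y)\,dx\,dy\,dt,
\]
with $\tilde u_j\in\{v_j,g_j\}$ and $u_j\in\{a_j,g_j\}$. The kernel $\Psi$ is fixed and is integrable against the bounds for these functions (cf. (\ref{dual}) and the dyadic sum after it). By dominated convergence, $\int\tilde u_j\Psi\,dx$ converges in the corresponding weighted $L^1$ space. So the equations, including (\ref{zeta}), pass to the limit. Uniqueness for the linear problems gives $\mathcal{T}a_j\to\mathcal{T}a$.

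The Schauder--Tychonoff theorem provides a fixed point $a$. On $0<x\leq1$ we have $a=g$, so both $g$ and $1+v$ solve $\partial_tu=x^r(\cL_au+a\,\cE v)$ there, with the same datum. Hence $a=1+v$ for all $x$, and $h=a$ solves (\ref{heq}).

The function $f=x^{-p}h$ is nonnegative and bounded. For fixed $t$, its gain term and its loss coefficient are continuous in $x$, the former because it is an integral of convolution type of bounded functions. By the variation of constants formula, $f$ has a continuous representative. This is $C^1$ in $t$ and satisfies (\ref{eq}) everywhere.

It remains to prove uniform convergence as $x\to\infty$. On $[t_0,1]$, with $t_0>0$, it follows from (\ref{est2}), and the limit satisfies $|c-1|\leq\eps$. For any $\beta_1>0$ there is $\beta_2\geq|\zeta|$ such that $|h_0-h_0(\infty)|\leq\beta_1+\beta_2x^{-\kappa}$. Constants solve the linear equation, so we can apply (\ref{est2}) to $h-h_0(\infty)$:
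\[
|h(t,x)-h_0(\infty)|\leq C\left(\beta_1+\beta_2x^{-\kappa}+\beta_2t^{\kappa/r}\right).
\]
Since $\beta_1$ is arbitrary, the convergence is uniform up to $t=0$.
\end{proof}

\subsection{Comparison of two solutions.}

\begin{proposition}
\label{Pun}Let $I\geq0$. There is $\eps_1\in(0,\eps_0]$ with the following property. Suppose that $h_1,h_2$ correspond to Kolmogorov solutions on $[0,1]$ and are $\eps_1$-admissible. Then
\[
|h_1(t,\infty)-h_2(t,\infty)|\leq C\sup_x|h_1(0,x)-h_2(0,x)|,
\]
and $h_1=h_2$ if the data coincide.
\end{proposition}

\begin{proof}
Let $\beta=W+x^{-\kappa}$. Proposition \ref{Plin}(a), applied to $h_i-1$ with $a=h_i$, gives $|Dh_i|\leq C\eps_1\beta$. The difference $u=h_1-h_2$ solves $\partial_tu=x^r(\cA_{h_1}u+\cA_uh_2)$. The last term loses derivatives, so for small $\eta>0$ we introduce:
\[
H=(1+\eta\theta)^{-1}u\ \ ,\ \ S=(1+\eta r+\eta\theta)^{-1}.
\]
The kernel $\ell_S$ of $S$ satisfies $|\ell_S|_0\leq C$ and $|\ell_S|_1\leq C/\eta$. The quantity
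\[
X=\sup\frac{|H|}{1+x^{-\kappa}}+\sup\frac{|DH|}{\beta}
\]
is finite.

Since $\cA$ commutes with simultaneous dilations of its two arguments, we have $\theta\cA_aH=\cA_{\theta a}H+\cA_a\theta H$ in the sense of distributions. It follows that $\partial_tH=x^r\cA_{h_1}H+F$, where
\[
F=x^rS\left[\cA_Hh_2+\eta\,\cA_{\theta H}h_2-\eta r\,\cA_{h_1}H-\eta\,\cA_{\theta(h_1-1)}H\right].
\]
We apply Proposition \ref{Pbil} to each of the four terms, and use $x^r(1+x^{-\kappa})\leq2(1+x^r)$:
\[
|F|\leq C\left(\eta^{1-\sigma-\kappa}+\frac{\eps_1}{\eta}\right)X\,(1+x^r)\beta.
\]
Parts (a) and (c) of Proposition \ref{Plin} now give:
\[
X\leq C\sup|u(0,\cdot)|+C\left(\eta^{1-\sigma-\kappa}+\frac{\eps_1}{\eta}\right)X.
\]
We choose first $\eta$ and then $\eps_1$ so that the last term is at most $X/2$. Both statements follow, since $H(t,\infty)=u(t,\infty)$ and $u=H+\eta\theta H$.
\end{proof}

\subsection{Proofs of Theorems \ref{Th1} and \ref{Th2}.}

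\begin{proof}[Proof of Theorem \ref{Th1}]
Existence and (iii) follow from (\ref{scale}), Proposition \ref{Pex} with $\eps=\eps_1$, and Proposition \ref{Pun}. By (\ref{scale}) and Proposition \ref{Pun}, two Kolmogorov solutions with the same datum agree for a short time. Since $f(t,\cdot)$ satisfies (\ref{data}) at every time, we can restart from the end of the largest interval on which they agree. This proves uniqueness.

The first statement in (\ref{concl}) follows from (\ref{est2}) if $tx^r\geq1$, and from the boundedness of $h$ otherwise. If $h_0=1+O(x^{-d})$, we use the weight $Cx^{-d}$ in (\ref{est1}) and integrate $\theta\bar h=Dh$ from $x$ to $\infty$. From $h\leq C\min\{1,x^p\}$ and (\ref{nE}) we get $|\cA_hh|\leq C\min\{x^p,x^\sigma\}$, so $\partial_tf=x^{-2}\cA_hh$ is bounded. Finally:
\[
\frac{d}{dt}\int_0^Rxf\,dx=-\iint_{x<1<x+y}xK(x,y)(xy)^{-p}h(t,Rx)h(t,Ry)\,dx\,dy.
\]
For $h=1$ the integral equals $\int_0^1n(s)s\log\frac1s\,ds$. We let $R\to\infty$ by dominated convergence and use (\ref{dPhi}).
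\end{proof}

\begin{proof}[Proof of Theorem \ref{Th2}]
If $I<0$, Proposition \ref{Pex} gives a solution for each small $\zeta$. By (\ref{zeta}), the values of the solution on any time interval determine $\zeta$. This proves (ii).

Let $I>0$. Uniqueness is proved as in Theorem \ref{Th1}. Suppose that a Kolmogorov solution exists for a datum as in (i), normalized so that $c_0=1$. We let $T\to0$ in (\ref{scale}). Then $a=h^T$ is $\eps_T$-admissible with $\eps_T\to0$. The function
\[
v^T=\frac{h^T-1}{c_1T^{d/r}}
\]
solves (\ref{lin}) with $F=0$. For any $\eta>0$ we have $|h_0-1-c_1x^{-d}|\leq\eta x^{-d}+C_\eta x^{-\kappa}$ on $(0,\infty)$. Since $d<\kappa$, this gives:
\[
|v^T(0,x)-x^{-d}|\leq\eta_T\left(x^{-d}+x^{-\kappa}\right)\ \ ,\ \ \eta_T\to0.
\]

The number $m(-d)$ is real and different from zero. By (P$_+$), the function $z^T=mv^T/m(-d)$ solves (\ref{zeq}) without source. Its datum differs from $x^{-d}$ by at most $C\eta_T(x^{-d}+x^{-\kappa})$. We apply Lemma \ref{Lz} with $\Lambda=C_1\eps_T$ and the weight
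\[
x^{-d}(1+tx^r)^{-(\kappa-d)/r}+C\eta_T\left(x^{-d}+x^{-\kappa}\right).
\]
It shows that $|z^T|\leq C(1+x^{-\kappa})$, and that for every $x$:
\begin{equation}
\limsup_{T\to0}\left[z^T(1,x)-z^T(0,x)\right]\leq x^{-d}\left[(1+x^r)^{-(\kappa-d)/r}-1\right]<0.\label{neg}
\end{equation}

Now let $U^T=\bar v^T(1,\cdot)-\bar v^T(0,\cdot)$ and $Z^T=mU^T/m(-d)=\bar z^T(1,\cdot)-\bar z^T(0,\cdot)$. We use (\ref{est1}) with the weight $C(x^{-d}+x^{-\kappa})$, integrating in $t$ for $x\leq1$ and in $x$ for $x\geq1$. This gives $|U^T|\leq C\min\{x^{r-2\kappa},1\}$, uniformly in $T$. By (P$_+$), $Z^T$ obeys the same bound, and Fubini's theorem gives:
\[
\int_0^\infty Z^Tx^{-r/2}\,\frac{dx}{x}=\frac{m(r/2)}{m(-d)}\int_0^\infty U^Tx^{-r/2}\,\frac{dx}{x}=0.
\]
On the other hand, (\ref{neg}) and Fatou's lemma give $\limsup Z^T(x)<0$ for every $x$. By Fatou's lemma again, the upper limit of the first integral is negative. This contradiction proves (i).
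\end{proof}

\section{COMPUTATION OF THE INDEX.}

\subsection{Power law kernels.}

\begin{proof}[Proof of Theorem \ref{Th3}(i)]
Condition (\ref{K}) holds with $\mu=\min\{q,\lambda-q\}>r$. Put $\tau=1+r-q\in(0,1)$. Then $n$ is the sum of $s^{-1-\tau}(1-s)^{\tau-2}$ and its reflection. For imaginary $k$, $\Phi(k)$ is therefore the value at $(a,b)=(-\tau,\tau-1)$ of
\[
\int_0^1s^{a-1}(1-s)^{b-1}\left[1+s^k(1-s)^{1-k}+s^{1-k}(1-s)^k-s^k-(1-s)^k\right]ds.
\]
This integral is analytic for $\re a,\re b>-1$, and for $a,b>0$ it is a sum of five Beta functions. After analytic continuation the first three vanish, because $a+b=-1$. We obtain $\Phi=\Phi_\tau+\Phi_{1-\tau}$, where
\begin{equation}
\Phi_\tau(k)=|\Gamma(\tau-1)|\frac{\Gamma(k-\tau)}{\Gamma(k-1)}=|\Gamma(\tau-1)|\;k\;\frac{1-k}{\tau-k}\;\frac{\Gamma(k+1-\tau)}{\Gamma(k+1)}.\label{power}
\end{equation}

Let $k=i\xi$ with $\xi>0$. The argument of $\frac{1-k}{\tau-k}$ lies in $(0,\frac\pi2)$. The last quotient is $\Gamma(\tau)^{-1}\int_0^1s^{k-\tau}(1-s)^{\tau-1}ds$. Expanding $(1-s)^{\tau-1}$ shows that it is a positive combination of the numbers $(k+j+1-\tau)^{-1}$, $j\geq0$, so its argument lies in $(-\frac\pi2,0)$. Therefore $\im\Phi(i\xi)>0$ for all $\xi>0$. This property is preserved by positive combinations, and it implies nondegeneracy and index zero.
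\end{proof}

\subsection{A kernel with positive index.}

\begin{proof}[Proof of Theorem \ref{Th3}(ii)]
Let $\Phi_N$ be the symbol of $(xy)^{\lambda/2}e^{-N\log^2(x/y)}$. Here $n=e^{-Nw^2}(s(1-s))^{-3/2}$ with $w=\log\frac{1-s}{s}$. The function $\Phi_N$ is entire. In vertical strips it tends to $\gamma_N=\int_0^{1/2}n\,ds$ at infinity.

For $k=\frac12+i\xi$ put $B=s^k+(1-s)^k$. The real part of the product of the two brackets in (\ref{Phi}) is
\[
|B|^2-\re B=\tfrac12|B-1|^2+\sqrt{s(1-s)}\cos(\xi w).
\]
Hence $\re\Phi_N(\frac12+i\xi)\geq\int_0^\infty e^{-Nw^2}\cos(\xi w)\,dw>0$.

Let $V_N=\gamma_N^{-1}\int_0^{1/2}n\,(s-\frac12)^2ds$, which is of order $1/N$. Taylor expansion at $s=\frac12$ gives, locally uniformly in $k$:
\[
\gamma_N^{-1}\Phi_N(k)=2(1-2^{-k})+4(2-2^{-k})k(k-1)V_N+O(N^{-2}).
\]
So for large $N$ there is a zero $k_N$ near $i\xi_1$, where $\xi_1=2\pi/\log2$, and
\[
\re k_N=\frac{2\xi_1^2}{\log2}V_N+O(N^{-2})\in\left(0,\tfrac12\right).
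\]
Fix such an $N$, and a line $\re k=b\in(0,\re k_N)$ on which $\Phi_N$ has no zeros. By the argument principle in $b<\re k<\frac12$, the curve $\Phi_N(b+i\xi)$, $\xi\in\mathbb{R}$, makes at least two clockwise turns.

Let $\Phi_*$ be the symbol of $(xy)^{\lambda/2}$, given by (\ref{power}) with $\tau=\frac12$. Both $\Phi_N$ and $\Phi_*$ have positive real part at infinity in $0\leq\re k\leq b$. So for large $A$, the function $\Phi=\Phi_*+A\Phi_N$ makes as many turns as $\Phi_N$ on the line $\re k=b$.

The quotient $\Phi_N(i\xi)/\Phi_*(i\xi)$ is real analytic for $\xi>0$, and its argument tends to $-\frac\pi4$. It therefore takes at most countably many real values, and we can choose $A$ so that the kernel is nondegenerate. On a line $\re k=b'$ with $b'>0$ small, $\Phi$ then makes $2\ind K$ clockwise turns. The argument principle in $b'<\re k<b$ gives $2\ind K\geq2$.
\end{proof}

\subsection{A kernel with negative index.}

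We use a function $n$ that oscillates rapidly around $1$. The oscillation changes $\Phi(i\xi)$ only near the multiples of a large frequency $L$. We arrange one counterclockwise turn near $\xi=L$ and no other turn.

\medskip

\begin{proof}[Proof of Theorem \ref{Th3}(iii)]
Let $P_s$, $0<s<\frac12$, be probability measures on the torus $|u|=|v|=1$. For $j\in\mathbb{Z}$ and $k=i\eta$ define:
\[
\Psi_j(\eta)=\int_0^{1/2}\!\!\int\left(u^js^k+v^j(1-s)^k\right)\left(u^{-j}s^{1-k}+v^{-j}(1-s)^{1-k}-1\right)dP_s\,ds.
\]
These functions are bounded in $C^1$ uniformly in $j$, and each tends to $\frac12$ at infinity. We write
\[
B=\int_0^1s^k(1-s)^{1-k}ds=\frac{(1-k)\Sigma}{2}\ \ ,\ \ \Sigma=\frac{\pi\eta}{\sinh\pi\eta}.
\]
For any measures, $\Psi_0=\frac12+B-\frac1{1+k}$ is the symbol for $n=1$. Its real part $\frac12\big(\Sigma-\frac{1-\eta^2}{1+\eta^2}\big)$ is positive for $\eta\neq0$. Indeed, if $0<|\eta|<1$, the product formula for $\sinh$ gives $1/\Sigma\leq(1+\eta^2)e^{\eta^2}<\frac{1+\eta^2}{1-\eta^2}$.

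\medskip

\emph{Step 1.} We take $u=-v$, where $v=1$ with probability $1-2s+2\eps s$ and $v$ is uniform otherwise. Suppose first that $\eps=0$. Then:
\begin{align*}
\Psi_j&=\frac12+B-\int_0^1|1-2s|\,s^kds&&\text{for even }j\neq0,\\
\Psi_j&=\frac12-B-\frac{k}{(k+1)(k+2)}&&\text{for odd }j.
\end{align*}
In the even case the integral has modulus at most $\frac12$, so $\re\Psi_j$ has a positive lower bound. In the odd case $\Psi_j(0)=\Psi_j'(0)=0$ and
\[
\re\Psi_j=\frac{1-\Sigma}{2}-\frac{3\eta^2}{(1+\eta^2)(4+\eta^2)}\geq C^{-1}\min\{1,\eta^2\}.
\]
Here we used $1/\Sigma\geq1+\frac{\pi^2}{6}\eta^2$ and $\frac{\pi^2}{6}(4-\eta^2+\eta^4)\geq\frac{5\pi^2}{8}>6$.

We now fix a small $\eps>0$. For odd $j$ this adds $-2\eps\int_0^{1/2}s\,((1-s)^k-s^k)\,ds$, whose real part is $O(\eps\min\{1,\eta^2\})$. For even $j$ the change is $O(\eps)$. Both lower bounds persist, and for odd $j$ we have $\Psi_j(0)=0$ and $\im\Psi_j'(0)<0$.

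\medskip

\emph{Step 2.} Let $P'$ be the law of $(e^{i\psi},e^{-i\psi})$ with $\psi$ uniform on $[-\frac\pi2,\frac\pi2]$. For this measure
\[
\Psi_j(0)=\frac12-\frac{2\sin(j\pi/2)}{j\pi}\ \ ,\ \ j\geq1.
\]
This is negative for $j=1$ and larger than $\frac13$ for $j\geq2$. We replace $P_s$ by $(1-\eps')P_s+\eps'P'$ with $\eps'>0$ small. Then $\re\Psi_j$ has a positive lower bound, uniformly in $j\geq2$. Moreover $\re\Psi_1>0$ outside an interval $|\eta|\leq C\sqrt{\eps'}$. On that interval $\im\Psi_1$ is strictly decreasing, and $\Psi_1(0)<0$. Hence $\Psi_1$ avoids zero and crosses the negative real axis exactly once, downwards. It makes one counterclockwise turn.

\medskip

\emph{Step 3.} We convolve $P_s$ with the Fej\'er kernel of order $J$ in each variable. Write $\Psi_j=\frac12+X_j-Y_j$, where $X_j$ collects the terms in $(u/v)^{\pm j}$ and $Y_j$ those in $u^j$ and $v^j$. Note that $|Y_j|\leq1$. With $\tau_j=(1-|j|/J)_+$, the new function is $\frac12+\tau_j^2X_j-\tau_jY_j$. Its real part is at least
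\[
\tau_j^2\re\Psi_j+\tfrac12(1-\tau_j)^2.
\]
So the lower bound for $j\geq2$ persists. If $J$ is large, so does the turn of $\Psi_1$. The measure now has a density $P(s;u,v)\geq0$, which is a trigonometric polynomial with coefficients affine in $s$.

\medskip

\emph{Step 4.} Let $n_L(s)=P(s;s^{iL},(1-s)^{iL})$ on $(0,\frac12)$, and let $\Phi_L$ be the corresponding symbol. Then $\Phi_L(i\xi)$ is a fixed finite sum of integrals of polynomials against $s^{i\xi_1}(1-s)^{i\xi_2}$. The frequencies are
\[
(\xi_1,\xi_2)=L\mathbf{a}+\xi\mathbf{e}\ \ ,\ \ \mathbf{a}\in\mathbb{Z}^2\ ,\ \mathbf{e}\in\{(0,0),(1,0),(0,1),\pm(1,-1)\}.
\]
The curve $(\log s,\log(1-s))$ has nonzero curvature. By van der Corput's lemma, such an integral tends to zero as $|(\xi_1,\xi_2)|\to\infty$. As $L\to\infty$, the frequency can stay bounded only if $\mathbf{a}=-j\mathbf{e}$ for some integer $j$. Hence:
\[
\Phi_L(i\xi)=\frac12+\sum_{|j|<J}\left(\Psi_j(\xi-jL)-\frac12\right)+o(1)\ \ \text{uniformly in }\xi\in\mathbb{R}.
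\]
Also $\Phi_L(i\xi)/\xi\to\Psi_0(\xi)/\xi$ locally uniformly, since $n_L\to1$ weakly-$*$. So for large $L$ the curve $\Phi_L(i\xi)$, $\xi>0$, avoids zero and makes exactly one turn, which is counterclockwise.

Finally we modify $n_L$ in a small neighbourhood of $s=\frac12$, keeping it nonnegative and with the same bound, so that its symmetric extension to $(0,1)$ is smooth. This changes $\Phi_L(i\xi)/\min\{1,\xi\}$ by a uniformly small amount. The functions $(s\partial_s)^jn_L$ are bounded near $s=0$. The kernel of degree $\lambda$ defined by $K(s,1-s)=n_L(s)s^p(1-s)^p$ therefore satisfies (\ref{K}) with $\mu=p$, and its index is $-1$.
\end{proof}

\end{document}
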